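# A Jacobi matrix for the pressure of piecewise linear Fibonacci maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Todd described the thermodynamic formalism of a family of countably piecewise linear Fibonacci maps, some of which have wild attractors. We give a short, self-contained proof of their main theorems. The pressure is the least $p$ for which an explicit symmetric tridiagonal matrix has norm at most $1$. This also gives the exact order of the pressure at the phase transition for every parameter, and corrects two endpoint cases of the original bounds.

## 1. Introduction

Fix $\lambda\in(0,1)$ and put
$$
\gamma=\frac{1+\sqrt5}2,\quad R=\frac{1-\lambda}{\lambda},\quad s=\frac1{\lambda(1-\lambda)},\quad \Gamma=\frac{2\log\gamma}{\sqrt{\log s}},\quad
t_1=\begin{cases}1,&\lambda\le\frac12,\\ \log4/\log s,&\lambda\ge\frac12.\end{cases}
$$
Note that $R>\gamma$ if and only if $\lambda<\gamma^{-2}=2/(3+\sqrt5)$.

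Let $W_j=(\lambda^{j+1},\lambda^j)$ for $j\ge0$. The map $f=f_\lambda$ of [BT15], rescaled to $[-1,1]$, is the continuous even map with $f(\pm1)=-1$ and slope $-\kappa_j$ on $W_j$, where
$$
\kappa_0=\kappa_1=\tfrac1{1-\lambda},\quad \kappa_2=\tfrac1\lambda,\quad \kappa_3=\tfrac{1-\lambda}\lambda,\quad \kappa_4=\tfrac{(1-\lambda)^3}\lambda,\quad \kappa_j=(1-\lambda)^5s^{10-2j}\ \ (j\ge5).
$$
Write $c_n=f^n(0)$. Let $\omega$ be the $\omega$-limit set of the critical point $0$, and let $\mathrm{Bas}_\lambda=\{x:\operatorname{dist}(f^nx,\omega)\to0\}$.

For an invariant probability measure $\nu$, let $h(\nu)$ be its entropy and $\chi(\nu)=\int\log|f'|\,d\nu$. The *pressure* is $P(t)=\sup_\nu\,(h(\nu)-t\chi(\nu))$, and a maximiser is an *equilibrium state*.

A probability measure $m$ is *$(t,p)$-conformal* if $m(fA)=\int_Ae^p|f'|^t\,dm$ whenever $f$ is injective on the Borel set $A$. It is required to be carried by $\bigcup_j\pm W_j$, so atoms at break points or at $\pm1$ are not allowed. The *conformal pressure* $P_{\rm conf}(t)$ is the infimum of the $p$ for which such a measure exists.

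Define
$$
\tau_0=\tau_1=1,\quad \tau_{j+1}=\tau_j+\tau_{j-1},\qquad s_0=s_1=\tfrac1{1-\lambda},\quad s_j=s\ \ (j\ge2),
$$
and consider the following matrix on $\ell^2(\{0,1,2,\dots\})$:
$$
J(t,p)=\begin{pmatrix}0&b_1&&\\ b_1&0&b_2&\\ &b_2&0&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\qquad b_j=\sqrt{a_j},\qquad a_j=s_j^{-t}e^{-p\tau_j}.
$$

**Theorem 1.** Let $\lambda\in(0,1)$.

(a) For all real $t$, $\;P(t)=P_{\rm conf}(t)=\min\{p:\|J(t,p)\|\le1\}$.

(b) $P$ is positive and real analytic on $(-\infty,t_1)$, and $P=0$ on $[t_1,\infty)$.

(c) For $t<t_1$ there is a unique equilibrium state. It is absolutely continuous with respect to a $(t,P(t))$-conformal measure. For $t>t_1$ the only equilibrium state is the unique invariant probability $\nu_\omega$ on $\omega$. For $t=t_1$ the ergodic equilibrium states are $\nu_\omega$ and, exactly when $\lambda<\gamma^{-2}$, one further measure, which is absolutely continuous with respect to Lebesgue measure.

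**Theorem 2.** As $\varepsilon=t_1-t\downarrow0$, with implied constants depending only on $\lambda$,
$$
P(t)\asymp\begin{cases}
\varepsilon,&\lambda<\gamma^{-2},\\
\varepsilon/\log(1/\varepsilon),&\lambda=\gamma^{-2},\\
\varepsilon^{\log\gamma/\log R},&\gamma^{-2}<\lambda<\frac12,\\
\exp(-\frac\pi4\Gamma/\sqrt\varepsilon),&\lambda=\frac12,\\
\exp(-\frac\pi2\Gamma/\sqrt\varepsilon),&\lambda>\frac12.
\end{cases}
$$
Hence, by convexity, $\lim_{t\uparrow t_1}P'(t)$ is negative if $\lambda<\gamma^{-2}$ and zero otherwise.

**Theorem 3.**

(a) The critical order of $f$ is $3+2\log(1-\lambda)/\log\lambda$.

(b) If $\lambda>\frac12$, the Cantor set $\omega$ is a wild attractor: its basin is meagre and has full Lebesgue measure. If $\lambda\le\frac12$, there is no wild attractor, and there is a $\sigma$-finite absolutely continuous invariant measure. This measure is finite exactly when $\lambda<\gamma^{-2}$.

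(c) The hyperbolic dimension of $f_\lambda$, that is, the supremum of the Hausdorff dimensions of compact invariant sets avoiding $0$, equals $t_1$. So does $\dim_H\mathrm{Bas}_{1-\lambda}$.

### Previous results

Theorem 1, apart from the matrix formula, is essentially the main thermodynamic result of Bruin and Todd [BT15, Theorem C]. Theorem 3 consists of their Theorems A and B. Their proofs use an earlier paper on the induced map [BT12], which goes back to [SV]. They also use Sarig's theory of countable Markov shifts, perturbation estimates for a recurrence, an analysis of a non-autonomous saddle-node passage, and tightness arguments.

Theorem D of [BT15] contains the dichotomy for the left derivative at $t_1$, and the bounds
$$
C^{-1}e^{-\pi\Gamma/\sqrt\varepsilon}<P(t)<Ce^{-\frac56\Gamma/\sqrt\varepsilon}\qquad(\lambda\ge\tfrac12),
$$
$$
C^{-1}\varepsilon^{\log\gamma/\log R_t}<P(t)<C\varepsilon^{\frac{\lambda\log\gamma}{2t(1-2\lambda)}}\qquad(\gamma^{-2}\le\lambda<\tfrac12),
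$$
where $R_t=\frac14s^t(1+\sqrt{1-4s^{-t}})^2=R+O(\varepsilon)$. Since $\log R\le(1-2\lambda)/\lambda$, Theorem 2 implies all these bounds except in two endpoint cases, where it shows that they are false:

- The upper bound fails at $\lambda=\frac12$, because $\frac\pi4<\frac56$.
- The lower bound fails at $\lambda=\gamma^{-2}$ by a logarithm. There it also conflicts with the vanishing of the left derivative.

Bruin, Terhesiu and Todd [BTT] later obtained matching power-law bounds in the range $\gamma^{-2}<\lambda<\frac12$, using transfer operators and tail estimates. Gröger, Jaerisch and Kesseböhmer [GJK] reproved properties of the induced map within a general theory of reflected random walks. Their pressure formulas concern periodic potentials, and so do not cover the weights $e^{-p\tau_j}$.

### What is new

The main contribution is the proof, which rests on two observations.

1. The inducing times are *nested*. This one fact transfers both invariant and conformal measures between $f$ and its induced map.
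2. The conformal masses of the intervals $(0,\lambda^j)$ are proportional to the leading principal minors of $1-J$. Their positivity is therefore Sylvester's criterion. Analyticity comes from a simple eigenvalue, the equilibrium state is explicit, and the asymptotics come from elementary estimates of $\|J\|$.

We use no result of [BT12] or [BT15], no Hofbauer tower, and no thermodynamic formalism for countable shifts. The outside tools are standard: basic ergodic theory (including the formulas of Kac and Abramov), basic facts on random walks, perturbation of a simple eigenvalue and, for Theorem 3(c), two standard facts on dimension.

The matrix formula and the rates for $\lambda=\gamma^{-2}$ and $\lambda\ge\frac12$ appear to be new. Section 7, which is not needed for Theorems 1–3, answers a smoothness question left open in [BT15].

Several ingredients have antecedents. The induced map and the random walk are those of [BT15], where forms of Lemma 1(a) and of the recurrence (5) also appear. The structure of $\omega$ is classical [LM]. The free times in Lemma 3 are a case of Pinheiro's coherent blocks [P]. The link between positive solutions of three-term recurrences and Jacobi matrices is the theory of chain sequences [W].

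## 2. The induced map

Points of $\pm W_j$ have *index* $j$. For such points set $\tau=\tau_j$ and $F=f^{\tau_j}$. A *branch of index $j$* is the restriction of $f^{\tau_j}$ to $\overline{W_j}$ or to $-\overline{W_j}$.

For $j\ge1$ put $j^-=\max(j-1,1)$, so that $s_j|W_j|=\lambda^{j^-}$. Define words by
$$
w_0=w_1=\varnothing,\quad w_2=0,\quad w_3=00,\quad w_{j+1}=w_j\,k\,k^-\quad(j\ge3,\ k=j-2).
$$
By induction, the sum of $\tau_i$ over the letters $i$ of $w_j$ is $\tau_j-1$, and the product of the $s_i$ is $d_j:=s_j/\kappa_j$.

**Lemma 1.** The map $f$ sends $[-1,1]$ into itself. Moreover:

(a) A branch of index $j$ is affine with slope $\pm s_j$. For $j\ge1$ it sends the outer endpoint $\pm\lambda^j$ to $0$, and hence the inner endpoint to a point of modulus $\lambda^{j^-}$.

(b) On $K_j=f([0,\lambda^j])$, the map $f^{\tau_j-1}$ is a composition of branches whose successive indices spell $w_j$.

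*Proof.* Since $d_{i+1}\ge d_i/(1-\lambda)$ for $i\ge1$, we have, for $j\ge1$,
$$
d_{j+1}|K_{j+1}|=\sum_{i>j}\frac{d_{j+1}}{d_i}\lambda^{i-1}\le\frac{\lambda^j}{1-\lambda(1-\lambda)}<\lambda^{j-1}.\tag{1}
$$
We have $f(\lambda)=0$, $f(\lambda^2)=\lambda$ and $f(0)=\lambda+|K_2|<1$. This proves the first assertion and the cases $j\le1$.

Assume (a) and (b) up to some $j\ge1$. Then $f^{\tau_j}$ is monotone on $[0,\lambda^j]$ and vanishes at $\lambda^j$. So $A=f^{\tau_j}([0,\lambda^{j+1}])$ starts at $y=f^{\tau_j}(\lambda^{j+1})=\pm\lambda^{j^-}$ and extends away from $0$. Its length is $d_j|K_{j+1}|$.

If $j\le2$, then $|y|=\lambda$, and $|A|<1-\lambda$ by (1). So a branch of index $0$ is defined on $A$, and it sends $y$ to $0$.

If $j\ge3$, then $y$ is the inner endpoint of $\pm W_k$, where $k=j-2$. By (1),
$$
|A|<s_k|A|<\lambda^{k+1}/s_{k^-}<|W_k|\le|W_{k^-}|.
$$
So a branch of index $k$ is defined on $A$. The image of $A$ starts at $\pm\lambda^{k^-}$ and extends towards $0$, so it lies in $\pm\overline{W_{k^-}}$. The branch of index $k^-$ then sends this starting point to $0$.

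In both cases (b) holds for $j+1$, and $f^{\tau_{j+1}}(\lambda^{j+1})=0$. The slope on $W_{j+1}$ is $\pm\kappa_{j+1}d_{j+1}=\pm s_{j+1}$, which gives (a). ∎

**Nesting.** By (b), a branch of index $i$ is $f$ followed by the branches $w_i$. So if $f^n$ is a composition of branches on an interval $A$, then so is $f^{n-1}$ on $f(A)$. In particular, $f^{\tau_j-l}$ is a composition of branches on $f^l([0,\lambda^j])$ for $1\le l\le\tau_j$. Branches expand, so (1) gives, for $j\ge2$,
$$
|f^l(x)-c_l|\le\lambda^{j-2}\qquad(|x|\le\lambda^j,\ 0\le l\le\tau_j).\tag{2}
$$
Also $0<|c_{\tau_j}|=d_j|K_j|<\lambda^{j-2}$. Thus $0$ is recurrent but not periodic, and $\omega$ is the closure of its orbit.

Let $X$ be the set of points of $(-1,1)$ whose orbit avoids $0$. Its complement is countable. It contains $c_n$ for $n\ge1$, and it carries every ergodic measure except $\delta_{-1}$. On $X$, nesting says that
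$$
l+\tau(f^lx)\le\tau(x)\qquad(0<l<\tau(x)).\tag{3}
$$
Since $F$ expands and $\log|f'|$ is bounded above, Birkhoff's theorem gives $0\le\chi(\nu)<\infty$ for every invariant probability $\nu$.

**Coding.** The *itinerary* $(i_n)$ of $x\in X$ lists the indices of the points $F^nx$. It consists of finitely many zeros followed by an element of
$$
\Sigma=\{(i_n)_{n\ge0}:\ i_n\ge1,\ i_{n+1}\ge i_n^-\}.
$$
The map $f$ acts on itineraries by replacing the first letter $j$ by $w_j$.

For a word of $\Sigma$, the cylinder $[i_0\dots i_n]=\{x>0:|F^kx|\in W_{i_k}\text{ for }k\le n\}$ is an open interval of length $\lambda^{i_n^-}/(s_{i_0}\cdots s_{i_n})$. An endpoint of $W_j$, $j\ge1$, reaches $0$ after at most two branches of positive index, and $0$ lies in no $\overline{W_i}$. Hence
$$
\overline{[i_0\dots i_{n+2}]}\subset[i_0\dots i_n].\tag{4}
$$
We may therefore identify $\Sigma$ with $X\cap(0,\lambda)$, and the shift with $|F|$.

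**Lemma 2.** The set $\omega$ is minimal and carries a unique invariant probability $\nu_\omega$. It satisfies $h(\nu_\omega)=\chi(\nu_\omega)=0$.

*Proof.* Let $B_j=(c_1,\dots,c_{\tau_j})$. For $j\ge3$, apply (2) to $x=\lambda^{j+1}$ and to $f^{\tau_j}x=\pm\lambda^{j-1}$. This shows that $B_{j+1}$ is termwise within $2\lambda^{j-3}$ of the concatenation $B_jB_{j-1}$. Summing these errors, for each $k\ge2$ the critical orbit is within $O(\lambda^k)$ of a concatenation of copies of $B_k$ and $B_{k+1}$. Every finite orbit segment in $\omega$ is equally close to a segment of such a concatenation.

For fixed $k$, these concatenations have $O(2^{n/\tau_k})$ segments of length $n$. So $f|_\omega$ has zero topological entropy.

The averages $\alpha_j$ of a Lipschitz function over $B_j$ satisfy $|\alpha_{j+1}-\alpha_j|\le\frac12|\alpha_j-\alpha_{j-1}|+O(\lambda^j)$, so they converge. The averages over all long orbit segments in $\omega$ then have the same limit. This is unique ergodicity.

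Both blocks end within $O(\lambda^k)$ of $0$. So the orbit of any $x\in\omega$ comes within $O(\lambda^k)$ of $0$ at some time $n\le\tau_{k+1}$, which proves minimality. If $x$ is $\nu_\omega$-typical, then $f^nx$ has an index $j\ge k-O(1)$, and so $n=O(\tau_j)$. The Birkhoff sum of $\log|f'|$ over the times $[n,n+\tau_j)$ is therefore $\tau_j\chi(\nu_\omega)+o(\tau_j)$ as $k\to\infty$. It also equals $\log s$. Hence $\chi(\nu_\omega)=0$. ∎

For a shift-invariant measure $\mu$ on $\Sigma$, finite or not, put
$$
\mu^f=\sum_{j\ge1}\sum_{l=1}^{\tau_j}f^l_*(\mu|_{[j]}).
$$
Since $f$ is even, $f_*F_*\mu=f_*\mu$. So $\mu^f$ is $f$-invariant, with mass $\bar\tau=\int\tau\,d\mu$. Let $\mathcal E$ be the set of ergodic shift-invariant probabilities with $\bar\tau<\infty$.

**Lemma 3.** The map $\mu\mapsto\nu=\mu^f/\bar\tau$ is a bijection from $\mathcal E$ onto the ergodic $f$-invariant probabilities other than $\delta_{-1}$ and $\nu_\omega$. Moreover,
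$$
h(\nu)=h(\mu)/\bar\tau,\qquad\chi(\nu)=\frac1{\bar\tau}\int\log s_{i_0}\,d\mu .
$$

*Proof.* Let $\mu\in\mathcal E$. If $E=f^{-1}E$, then $E\cap\Sigma$ is shift-invariant and $\mu^f(E)=\int_E\tau\,d\mu$, so $\nu$ is ergodic. The formula for $\chi$ follows from the chain rule and the evenness of $|f'|$. In particular $\nu\ne\nu_\omega$, and clearly $\nu\ne\delta_{-1}$. Since $f$ changes only a finite prefix of an itinerary, $\nu$-almost every itinerary is generic for $\mu$. So the map is injective.

Now let $\nu\ne\delta_{-1},\nu_\omega$ be ergodic, so that $\nu(X)=1$ and $\nu(\omega)=0$. Let $(x_n)_{n\in\mathbb Z}$ be a typical orbit in its natural extension. Say that $k$ *covers* $n$ if $k<n<k+\tau(x_k)$. Call $n$ *free* if nothing covers it.

Only finitely many $k$ cover $0$, since otherwise (2) would give $x_0\in\omega$. If there are any, the least one is free by (3). So free times exist almost surely, and the event $Z=\{0\text{ is free}\}$ has positive measure.

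By (3), the next free time after a free time $n$ is $n+\tau(x_n)$. Thus the first return map to $Z$ acts on $x_0$ as $F$. By Poincaré recurrence, index $0$ does not occur at free times. The two-sided sequence of indices at free times determines $|x_n|$ at those times, and hence the whole orbit. So the first return system is isomorphic to the natural extension of an ergodic measure $\mu$ on $\Sigma$. Kac's formula gives $\mu\in\mathcal E$ and $\nu=\mu^f/\bar\tau$. Abramov's formula gives the entropy. ∎

## 3. The Jacobi matrix

Let $\rho(t,p)=\|J(t,p)\|\in(0,\infty]$. It is the supremum of $\langle Jx,x\rangle=2\sum b_jx_{j-1}x_j$ over finitely supported nonnegative unit vectors $x$.

Let $J_n$ be the upper left $n\times n$ corner of $J$, and let $T_n=\det(1-J_n)$. Then
$$
T_0=T_1=1,\qquad T_{j+1}=T_j-a_jT_{j-1}\quad(j\ge1).\tag{5}
$$
Equivalently, $v_j=T_j/(b_1\cdots b_j)$ is the unique sequence with $Jv=v$ and $v_0=1$.

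By Perron–Frobenius, $\|J_n\|$ is the top eigenvalue of $J_n$ and increases strictly to $\rho$. Sylvester's criterion for positive definiteness therefore gives
$$
\rho(t,p)\le1\iff T_n>0\text{ for all }n.\tag{6}
$$

**Lemma 4.** The minimum $p(t)=\min\{p:\rho(t,p)\le1\}$ exists, and it is $0$ for $t\ge t_1$. For $t<t_1$ it is positive and real analytic, $\rho(t,p(t))=1$, and $v\in\ell^2$ at $p=p(t)$. For every $t$, at $p=p(t)$,
$$
T_{i-1}=\sum_{j\ge i^-}a_jT_{j-1}\qquad(i\ge1).\tag{7}
$$

*Proof.* At $(t,p)=(t_1,0)$, the solution of (5) for $j\ge1$ is
$$
T_j=\lambda^{j-1}\quad(\lambda\le\tfrac12),\qquad T_j=2^{1-j}\bigl(1+(1-2a_1)(j-1)\bigr)\quad(\lambda\ge\tfrac12).\tag{8}
$$
In the second case $a_j=\frac14$ for $j\ge2$, and $a_1\le\frac12$ with equality only for $\lambda=\frac12$. So $\rho(t_1,0)\le1$ by (6).

In fact $\rho(t_1,0)=1$. For $\lambda<\frac12$, the sequence $v_j\asymp R^{-j/2}$ is an eigenvector in $\ell^2$. For $\lambda\ge\frac12$, test $J$ on long constant vectors. Since $s_j\ge s_1>1$, it follows that $\rho(t,0)>1$ exactly when $t<t_1$. For $p<0$ the entries of $J$ are unbounded. Hence $p(t)=0$ for $t\ge t_1$.

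For $\operatorname{Re}p>0$ the entries are summable, locally uniformly in $(t,p)$. So $J$ is a holomorphic family of compact operators there. At real parameters $\rho$ is an isolated eigenvalue. It is simple, because an eigenvector is determined by its zeroth coordinate. An isolated simple eigenvalue of a holomorphic family is holomorphic [K, Ch. VII], so $\rho$ is real analytic on $\{p>0\}$.

Since $\tau_j\ge1$, we have $\rho(t,p+\eta)\le e^{-\eta/2}\rho(t,p)$ for $\eta>0$, and so $\partial_p\rho\le-\rho/2$. Also $\rho(t,p)\uparrow\rho(t,0)$ as $p\downarrow0$. For $t<t_1$, the equation $\rho(t,p)=1$ therefore has a unique solution $p(t)>0$. It is analytic by the implicit function theorem, and $v$ is the corresponding eigenvector.

By telescoping (5), identity (7) amounts to $T_n\to0$. For $t<t_1$ this holds because $T_n=b_1\cdots b_nv_n$. For $t\ge t_1$ the sequence $T_n$ is positive and nonincreasing, and $T_n-T_{n+1}=s^{-t}T_{n-1}$ forces its limit to be $0$. ∎

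## 4. Proof of Theorem 1

### Conformal measures

Let $m$ be $(t,p)$-conformal. It is symmetric, because $f$ is even. Preimages of null sets are null, so $m(X)=1$. Put $M_j=m((0,\lambda^j))$ for $j\ge1$, and $M_0=M_1$. Every point of $X$ eventually enters $(-\lambda,\lambda)$, so $M_1>0$. Conformality along a branch of index $j\ge1$ gives
$$
M_j-M_{j+1}=m(W_j)=a_jM_{j-1}.
$$
Thus $M_j=M_1T_j$, and $M_j\ge a_jM_{j-1}>0$ by induction. By (6), $p\ge p(t)$.

For the rest of this section take $p=p(t)$. By (7),
$$
G_{ij}=a_jT_{j-1}/T_{i-1}\qquad(i\ge1,\ j\ge i^-)
$$
defines an irreducible stochastic matrix. The Markov measure on $\Sigma$ with these transitions and initial law $(a_jT_{j-1})_{j\ge1}$ is
$$
m[i_0\dots i_n]=a_{i_0}\cdots a_{i_n}T_{i_n-1}.
$$
Extend it to $X\cap W_0$ by giving each initial zero the weight $a_0=a_1$, and then to $X$ by symmetry. Each $b_j$ is less than $\rho\le1$, and $(a_j)_{j\ge2}$ is nonincreasing, so $\sup a_j<1$. Hence $m$ is finite and has no atoms. Normalise it.

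By construction, a branch of index $j$ multiplies $m$ by $1/a_j$. Let $A\subset\pm W_j$. By Lemma 1(b), the set $F(A)$ is also the image of $f(A)$ under the branches $w_j$. Therefore
$$
e^{p\tau_j}s_j^t\,m(A)=m(FA)=e^{p(\tau_j-1)}d_j^t\,m(fA).
$$
This says that $m(fA)=e^p\kappa_j^t\,m(A)$. So $m$ is conformal, and $P_{\rm conf}(t)=p(t)$.

### Equilibrium states

Let $\mu\in\mathcal E$. The partition by first letter has finite entropy, because $\int i_0\,d\mu<\infty$. Also $a_1\cdots a_j\le T_j\le1$, so $\log T_j=O(\tau_j)$ and $\log T_{i_0-1}$ is integrable. Jensen's inequality in the natural extension gives
$$
h(\mu)=H(i_0\mid i_{-1},i_{-2},\dots)\le-\int\log G_{i_{-1}i_0}\,d\mu=-\int\log a_{i_0}\,d\mu .
$$
Equality holds exactly when $\mu$ is a Markov measure with transition matrix $G$. By Lemma 3, this becomes
$$
h(\nu)-t\chi(\nu)\le p(t)\tag{9}
$$
for every ergodic $\nu\ne\delta_{-1},\nu_\omega$, with the same equality case.

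For $\delta_{-1}$, (9) holds strictly, because $a_0<1$. For $\nu_\omega$, the left side is $0$. By ergodic decomposition, $P(t)\le p(t)$, and it remains to find the ergodic measures that give equality.

The equation $(\pi G)_j=\pi_j$ determines $\pi_{j+1}$ from $\pi_1,\dots,\pi_j$. So $G$ has at most one stationary vector up to scale. That vector is
$$
\pi_j=\frac{T_{j-1}T_j}{a_1\cdots a_{j-1}}=b_jv_{j-1}v_j .
$$
Indeed, (5) gives $\sum_{i=1}^{j+1}T_i/(a_1\cdots a_{i-1})=T_j/(a_1\cdots a_j)$ by induction, and multiplying by $a_jT_{j-1}$ gives $(\pi G)_j=\pi_j$.

Consequently, an ergodic $\nu\neq\nu_\omega$ with equality in (9) exists if and only if $\sum\tau_j\pi_j<\infty$, and it is then unique. It is absolutely continuous with respect to $m$, because $\mu$ and $m|_\Sigma$ have the same transition matrix and $f_*m\ll m$.

- **$t<t_1$.** The vector $v$ is bounded and $\sum\tau_jb_j<\infty$, so this measure exists. Hence $P(t)=p(t)>0$, and it is the unique equilibrium state.
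- **$t=t_1$.** The measure $\nu_\omega$ attains $p(t_1)=0$. By (8), $\pi_j=R^{1-j}$ if $\lambda\le\frac12$, while $\pi_j\not\to0$ if $\lambda\ge\frac12$. So a second ergodic equilibrium state exists exactly when $R>\gamma$. For $\lambda\le\frac12$, comparison with the lengths of cylinders shows that $m$ is normalised Lebesgue measure.
- **$t>t_1$.** Every ergodic $\nu\ne\nu_\omega$ has $\chi(\nu)>0$, so $h(\nu)-t\chi(\nu)<h(\nu)-t_1\chi(\nu)\le0$. Hence $P(t)=0$, and $\nu_\omega$ is the unique equilibrium state.

Together with Lemma 4, this proves Theorem 1. ∎

## 5. Proof of Theorem 2

### The case $\lambda<\frac12$

Let $p=P(t)$, with $t=1-\varepsilon$. Entrywise,
$$
s_1^{\varepsilon/2}J(1,p)\le J(t,p)\le s^{\varepsilon/2}J(1,p).
$$
Since $\rho(t,p)=1$, this gives $1-\rho(1,p)\asymp\varepsilon$.

Let $J^0=J(1,0)$, and let $u$ be its positive unit eigenvector for the eigenvalue $1$, so that $u_j\asymp R^{-j/2}$. Put
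$$
D(x)=\langle(J^0-J(1,p))x,x\rangle=2\sum_{j\ge1}s_j^{-1/2}(1-e^{-p\tau_j/2})\,x_{j-1}x_j .
$$
We claim that $1-\rho(1,p)\asymp D(u)$. Testing on $u$ gives $1-\rho(1,p)\le D(u)$.

For the converse, note that $\langle J^0x,x\rangle\le(1-g)\|x\|^2$ on the hyperplane $x_0=0$, where $g=1-2s^{-1/2}>0$. By the min–max principle, the same bound holds on $u^\perp$. So every nonnegative unit vector $x$ satisfies
$$
1-\langle J(1,p)x,x\rangle\ge g\bigl(1-\langle x,u\rangle^2\bigr)+D(x)\ge\tfrac g2\|x-u\|^2+D(x).
$$
For each $j$, either $x_i\ge u_i/2$ for both $i=j-1,j$, or $|x_i-u_i|\ge u_i/2$ for one of them. Since $u_{j-1}\asymp u_j$,
$$
u_{j-1}u_j\le4x_{j-1}x_j+C\bigl(|x_{j-1}-u_{j-1}|^2+|x_j-u_j|^2\bigr).
$$
Summing gives $D(u)\le4D(x)+C'\|x-u\|^2$, which proves the claim.

We conclude that
$$
\varepsilon\asymp D(u)\asymp\sum_{j\ge1}R^{-j}\min(1,p\gamma^j)\asymp
\begin{cases}p,&R>\gamma,\\ p\log(1/p),&R=\gamma,\\ p^{\log R/\log\gamma},&R<\gamma.\end{cases}
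$$
Inverting these relations gives the first three cases.

### The case $\lambda\ge\frac12$

Define a small $\theta>0$ by $\cos\theta=s^{-\varepsilon/2}$. Then $1/\theta=(\varepsilon\log s)^{-1/2}+o(1)$. At $p=0$ we have $b_j=b:=1/(2\cos\theta)$ for $j\ge2$. So the sequence
$$
u_0=b_1u_1,\qquad u_j=\theta^{-1}\sin\bigl(\theta(L-j)\bigr)\quad(j\ge1)
$$
solves $J(t,0)u=u$, provided that $bu_2=(1-a_1)u_1$. We achieve this by choosing $L$ with
$$
\cot\bigl(\theta(L-1)\bigr)=\bigl(2(1-\lambda)^t-1\bigr)\cot\theta,\qquad0<\theta(L-1)<\pi .
$$
The factor $2(1-\lambda)^t-1$ has a negative limit if $\lambda>\frac12$. It equals $2^\varepsilon-1=O(\theta^2)$ if $\lambda=\frac12$. Hence
$$
L=\frac\pi\theta+O(1)\quad(\lambda>\tfrac12),\qquad L=\frac\pi{2\theta}+O(1)\quad(\lambda=\tfrac12).
$$
It remains to prove that $P(t)\asymp\gamma^{-L}$. Write $L=n+z$, with $n$ an integer and $1\le z<2$.

*Upper bound.* The ratios $r_j=T_j/T_{j-1}$ satisfy $r_1=1$ and $r_{j+1}=1-a_j/r_j$. As long as they are positive, they are therefore nondecreasing in $p$. At $p=0$ we have $r_j=b_ju_j/u_{j-1}>0$ for $j\le n$, and
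$$
r_n=b\,\frac{\sin\theta z}{\sin\theta(z+1)}\ge\frac12\cdot\frac z{z+1}\ge\frac14 .
$$
Now take $p=1/\tau_n$. For $j\ge n$ and small $\varepsilon$ we have $a_j\le b^2/e<\frac3{16}$, so $r_j\ge\frac14$ implies $r_{j+1}\ge\frac14$. Thus all $T_j$ are positive, and (6) gives $P(t)\le1/\tau_n$.

*Lower bound.* Take $x=(u_0,\dots,u_n,\frac23u_n,\frac13u_n,0,\dots)$. The vector $(J(t,0)-1)x$ vanishes in the coordinates below $n$. It is nonnegative in those above $n$, because $b>\frac12$. Therefore, for small $\varepsilon$,
$$
\langle(J(t,0)-1)x,x\rangle\ge b\,u_n\bigl(\tfrac23u_n-u_{n+1}\bigr)=\tfrac12z\bigl(1-\tfrac z3\bigr)+o(1)\ge\tfrac14 .
$$
Since $0\le x_j\le n+3-j$ for $j\le n+2$, replacing $0$ by $p>0$ lowers the left side by at most
$$
Cp\sum_{j\le n+2}\gamma^j(n+4-j)^2\le C'p\gamma^n .
$$
At $p=P(t)$ the result must be nonpositive. So $P(t)\ge\gamma^{-n}/(4C')$. ∎

## 6. Proof of Theorem 3

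For $x\in\pm W_j$ we have $|f(x)-f(0)|\asymp\kappa_j\lambda^j\asymp\lambda^{3j}(1-\lambda)^{2j}$. This proves (a). For the other parts we first identify the basin.

**Lemma 5.** A point $x\in X$ lies in $\mathrm{Bas}_\lambda$ if and only if $i_n(x)\to\infty$.

*Proof.* Sufficiency follows from (2).

The itinerary of $c_1$ is $\lim w_j=0,0,1,1,2,1,3,2,4,3,\dots$. No letter occurs in it more than three times, and no letter exceeds a later one by more than $1$. Both properties survive the replacement of a first letter $j$ by $w_j$: the letters of $w_j$ are at most $j-2$, and the remaining letters are at least $j-1$. So they hold for every $c_n$ with $n\ge1$. Hence
$$
r+1\le3\bigl(i_r(c_n)+2\bigr)\qquad\text{for all }r\ge0,\ n\ge1 .
$$

Suppose that $x\in\mathrm{Bas}_\lambda$ and $i_n(x)=k$ infinitely often. Letters fall by at most one per step. So, for any $r$, some word $k_0\dots k_{r+2}$ ending in $k$ occurs infinitely often. Then $\omega$ meets the closure of $\pm[k_0\dots k_{r+2}]$. By (4), some $c_n$ lies in the open set $\pm[k_0\dots k_r]$. Since $k_r\le k+2$, we get $r+1\le3(k+4)$, which is false for large $r$. ∎

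### Proof of (b)

Cylinders are open and shrink to points. So the points whose itinerary contains every word of $\Sigma$ infinitely often form a residual set. Their $\omega$-limit set is the invariant interval $f^2([0,\lambda])=[c_2,c_1]$. By Lemma 5 the basin is meagre. In particular the infinite minimal set $\omega$ has empty interior, so it is a Cantor set.

Under normalised Lebesgue measure on $(0,\lambda)$, the itinerary is the chain $i_{n+1}=i_n^-+\xi_n$. Here the $\xi_n$ are independent, take the value $k\ge0$ with probability $(1-\lambda)\lambda^k$, and have mean $1/R$.

If $\lambda>\frac12$, the steps $\xi_n-1$ have positive mean. So $i_n\to\infty$ almost surely, and $\omega$ is a wild attractor.

If $\lambda\le\frac12$, the walk with steps $\xi_n-1$ is almost surely unbounded below. The chain is therefore recurrent, and almost every itinerary contains every word infinitely often. Lebesgue-typical and Baire-typical points thus have the same $\omega$-limit set, so there is no wild attractor.

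In this case let $\mu$ be the stationary Markov measure of Section 4 at $t=1$, with $\mu[j]=R^{1-j}$. Then $\mu^f$ is invariant and absolutely continuous. Its mass $\sum\tau_jR^{1-j}$ is finite exactly when $R>\gamma$. By (2), it is finite on compact sets disjoint from $\omega$. Since $\omega\subset\mathrm{Bas}_\lambda$ is Lebesgue null, $\mu^f$ is $\sigma$-finite.

### Proof of (c)

*Hyperbolic dimension.* Let $\Lambda_N\subset\Sigma$ be the compact set of points with all letters at most $N$. A compact invariant set avoiding $0$ is covered by $\{\pm1\}$ and countably many affine copies of some $\Lambda_N$. Conversely, $\bigcup_{l=0}^{\tau_N}f^l(\pm\Lambda_N)$ is a compact invariant set avoiding $0$. So the hyperbolic dimension is $\sup_N\dim_H\Lambda_N$.

By the dimension formula for graph-directed self-similar sets [MW], $\dim_H\Lambda_N$ is the $t$ for which the matrix $(s_i^{-t}\mathbf 1_{j\ge i^-})_{1\le i,j\le N}$ has spectral radius $1$. This is the $t$ with $\|J_{N+1}(t,0)\|=1$. Indeed, at that value $T_0,\dots,T_N>0$ and $T_{N+1}=0$, so by (5) the vector $(a_jT_{j-1})_{j\le N}$ is positive and fixed by the matrix. Since $\|J_{N+1}(t,0)\|\uparrow\rho(t,0)$, these dimensions increase to $t_1$.

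*The basin.* By (b), $\dim_H\mathrm{Bas}_\lambda=1$ for $\lambda>\frac12$. Since $s$ is unchanged by $\lambda\mapsto1-\lambda$, it remains to show that $\dim_H\mathrm{Bas}_\lambda=\log4/\log s$ for $\lambda\le\frac12$.

Let $t>\log4/\log s$, so that $s^{-t}<\frac14$ and $\lambda^t<\frac12$. A cylinder $[i_0\dots i_n]$ with all letters at least $2$ has length $\lambda^{i_n-1}s^{-n-1}$. For the parameter $\frac12$, the same cylinders have lengths $2^{1-i_n}4^{-n-1}$, which sum to at most $1$. Hence
$$
\sum\bigl|[i_0\dots i_n]\bigr|^t\le(4s^{-t})^{n+1}\to0 .
$$
So the set of points with all letters at least $2$ has dimension at most $t$. By Lemma 5, countably many affine copies of this set cover $\mathrm{Bas}_\lambda\cap X$. This gives the upper bound.

For the lower bound, take $\lambda'>\frac12$ and put $s'=1/(\lambda'(1-\lambda'))$. Let $\mu'$ be the law of the chain in (b) for the parameter $\lambda'$, placed on the interval by the coding of $f_\lambda$. Almost surely $i_n/n\to\beta=(2\lambda'-1)/(1-\lambda')>0$. So $\mu'$ is carried by $\mathrm{Bas}_\lambda$, and almost surely
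$$
-\tfrac1n\log\mu'[i_0\dots i_n]\to H=\log s'-\beta\log\lambda',\qquad
-\tfrac1n\log\bigl|[i_0\dots i_n]\bigr|\to A=\log s-\beta\log\lambda .
$$
By Egorov's theorem, restrict $\mu'$ to a set of positive measure on which both limits are uniform. Fix $\eta>0$ and let $n$ be large. An interval of length $e^{-n(A+\eta)}$ meets at most two cylinders $[i_0\dots i_n]$ that meet this set, so its mass is at most $2e^{-n(H-\eta)}$. The mass distribution principle gives $\dim_H\mathrm{Bas}_\lambda\ge H/A$. As $\lambda'\downarrow\frac12$, this ratio tends to $\log4/\log s$. ∎

## 7. A complement: smoothness at the transition

The introduction of [BT15] leaves open whether, for $\lambda\ge\frac12$, oscillating higher derivatives could prevent $P$ from being $C^\infty$ at $t_1$.

**Proposition 6.** If $\lambda\ge\frac12$, then $P$ is $C^\infty$ on $\mathbb R$.

*Proof.* Let $t=t_1-\varepsilon$ with $\varepsilon$ small, and put $p=P(t)$, $t'=t-\varepsilon$ and $k=\lfloor L/2\rfloor$, with $L$ as in Section 5. The value of $L$ for $t'$ is $L'=L/\sqrt2+O(1)$.

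Deleting row and column $k$ of $J(t',p)$ leaves two blocks. The first has norm at most $\|J_k(t',0)\|<1$, because $k<L'$. The second is entrywise at most $J(t',p\tau_k)$, because $\tau_{k+1+j}\ge\tau_k\tau_j$. Its norm is at most $1$, since $p\tau_k\asymp\gamma^{-L/2}$ exceeds $P(t')\asymp\gamma^{-L'}$.

The corresponding blocks of $J(t,p)$ therefore have norm at most $s_1^{-\varepsilon/2}$. By min–max, the eigenvalue $1$ of $J(t,p)$ is at distance at least $c\varepsilon$ from the rest of the spectrum.

The family $J(t+\zeta,pe^\eta)$ is holomorphic and bounded for $|\zeta|,|\eta|<1$, uniformly in $\varepsilon$. So the eigenvalue $\rho$ extends to a bounded holomorphic function on $|\zeta|,|\eta|<c'\varepsilon$. By Cauchy's estimates, each of its partial derivatives at the origin is bounded by a power of $1/\varepsilon$.

Convexity and Theorem 2 give $|P'(t)|\le\varepsilon^{-3/2}P(t-\varepsilon^{3/2})\le C\varepsilon^{-3/2}P(t)$. Also $|\partial_\zeta\rho|\ge\frac12\log s_1$ at the origin. Differentiating $\rho(t,P(t))=1$ now gives
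$$
|\partial_\eta\rho|=|\partial_\zeta\rho|\,P(t)/|P'(t)|\ge c''\varepsilon^{3/2}.
$$
By repeated implicit differentiation, each derivative of $\log P$ is bounded by a power of $1/\varepsilon$. Since $P$ decays faster than every power of $\varepsilon$, all derivatives of $P$ tend to $0$ as $t\uparrow t_1$. With Theorem 1(b), this proves the claim. ∎
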